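\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{main*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-negatively curved bundles over $\CP^2$]{Non-negatively curved bundles over $\CP^2$:\\ a short proof of a theorem of Escher and Ziller}
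\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The two classical sources of closed manifolds with non-negative sectional curvature are quotients of compact Lie groups and unions of disk bundles. In dimension 7 the first gives the spaces of Aloff--Wallach \cite{AW} and Eschenburg \cite{E1}, infinitely many of which are positively curved. The second goes back to Cheeger \cite{Ch}, and was used by Grove and Ziller \cite{GZ1,GZ2} to put non-negative curvature on many bundles over $\Sph^4$ and $\CP^2$. Escher and Ziller \cite{EZ} found that four families of bundles over $\CP^2$ have a cohomology ring of the same form as an Eschenburg space, and that some of their members are Eschenburg spaces. We give a short proof of their main theorem, which includes the construction of the metrics.

\smallskip

We keep the terminology of \cite{EZ}. Let $M^7$ be closed and simply connected, with integral cohomology $\Z$ in degrees $0,2,5,7$, zero in degrees $1,3,6$, and with $H^4(M)\cong\Z_r$, $r\ge1$, generated by the square of a generator of $H^2(M)$. Then $M$ has {\it cohomology type} $E_r$ if it is spin, and $\bar E_r$ if it is not.

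Let $x\in H^2(\CP^2)$ be the Euler class of the Hopf bundle. We use $x$ and $x^2$ to write characteristic classes on $\CP^2$ as integers. The first two families are the linear $\Sph^3$ bundles over $\CP^2$, indexed by $a,b\in\Z$:
\begin{align*}
S_{a,b}&:\quad p_1=2a+2b+1,\quad e=a-b,\quad w_2\ne0,\\
\bar S_{a,b}&:\quad p_1=2a+2b,\quad e=a-b,\quad w_2=0.
\end{align*}
For the other two, let $\xi_t$ and $\bar\xi_t$, $t\in\Z$, be the complex rank 2 bundles over $\CP^2$ with $(c_1,c_2)=(1,t)$ and $(0,-t)$. Their projectivizations $N_t$ and $\bar N_t$ are the $\Sph^2$ bundles with $p_1=1-4t$, $w_2\ne0$, and with $p_1=4t$, $w_2=0$. The second cohomology of each has the basis $x,y$, where $-y$ is the first Chern class of the tautological line bundle. For coprime $a,b$ one has the circle bundles
\[
M^t_{a,b}\to N_t\ \text{ with }\ e=ax+(a+b)y,\qquad
\bar M^t_{a,b}\to\bar N_t\ \text{ with }\ e=ax+by.
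\]
They will be compared with the following quotients, in which $|z|=|w|=1$:
\begin{align*}
W_{a,b}&=\SU(3)/\diag(z^a,z^b,\bar z^{a+b}),\\
F_{a,b}&=\diag(z^a,z^b,z^{a+b})\backslash\SU(3)/\diag(1,1,z^{2a+2b})^{-1},\\
\SU(3)/\!/\T^2&=\diag(z,w,zw)\backslash\SU(3)/\diag(1,1,z^2w^2)^{-1}.
\end{align*}
Finally, put $r=|a-b|$ for $S_{a,b}$ and $\bar S_{a,b}$, $r=|t(a+b)^2-ab|$ for $M^t_{a,b}$, and $r=|a^2-tb^2|$ for $\bar M^t_{a,b}$. As in \cite{EZ}, part (a) below presupposes $r\ne0$, since $H^4$ is otherwise infinite. The other parts do not.

\begin{main*}[Escher--Ziller]\leavevmode
\begin{itemize}
\item[(a)] The cohomology type is $E_r$ for $S_{a,b}$, $M^t_{a,b}$ and $\bar M^t_{a,2b}$. It is $\bar E_r$ for $\bar S_{a,b}$ and $\bar M^t_{a,2b+1}$.
\item[(b)] Each of $S_{a,b}$, $M^t_{a,b}$ and $\bar M^{2t}_{a,b}$ carries a metric of non-negative sectional curvature.
\item[(c)] There are diffeomorphisms $M^t_{a,1-a}\cong S_{-t,a(a-1)}$ and $\bar M^t_{a,1}\cong\bar S_{t,a^2}$.
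\item[(d)] The bundle $M^1_{a,b}\to N_1$ is $W_{a,b}\to\SU(3)/\T^2$, and the bundle $M^{-1}_{a,b}\to N_{-1}$ is $F_{a,b}\to\SU(3)/\!/\T^2$.
\item[(e)] $N_0\cong\CP^3\#\overline{\CP^3}$ and $\bar N_0\cong\CP^2\times\CP^1$. The simply connected circle bundles over these manifolds are exactly the $M^0_{a,b}$ and the $\bar M^0_{a,b}$, respectively.
\end{itemize}
\end{main*}

The difficult part is (b). In \cite{EZ} it is deduced from the results of \cite{GZ2} on lifting the action of $\SO(3)$ on $\CP^2$ to principal $\SO(4)$ and $\U(2)$ bundles, together with the theorem of \cite{GZ1} on cohomogeneity one manifolds with singular orbits of codimension two. Later work, such as \cite{Go,Sh}, rests on the same results. We use the bundles and the gluing scheme of Grove and Ziller, but do not quote their theorems. The proof is shortened in three places.

\begin{itemize}
\item In \cite{GZ2} the glued bundles are recognized by computing the integral cohomology of their total spaces, a step singled out in \cite{GZ2,Zi} as much harder than its analogue over $\Sph^4$. We note instead that each bundle has a connection which is abelian on both halves and flat where they meet. Hence $p_1$ is a linear combination of the squares of two weights, and two evident examples determine the coefficients.
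\item The gluing in \cite{GZ1} depends on computing the curvature of a left invariant metric stretched along a circle; see also \cite{Zi}. We stretch a whole maximal torus and then shrink the unwanted directions. For the groups needed here, the first step preserves non-negative curvature by continuity, and the second by O'Neill's theorem. No curvature tensor is computed.
\item Non-negative curvature passes to covers, so we divide by $\pm1$ and need only the groups $\SO(3)$ and $\SO(2)$. Parts (c) and (d) come from two identities between vector bundles. This replaces the comparison of $\U(2)$, $\SO(4)$ and $\Sph^1\times\Sph^3$ bundles in \cite{EZ}, and handles the spin and non-spin cases together.
\end{itemize}
The Kreck--Stolz invariants computed in \cite{EZ} play no role in the Theorem and are not discussed here.

\smallskip

Section 1 lists the standard facts that we use. Section 2 proves (a), (c), (d) and (e). Section 3, which is independent of Section 2, proves (b).

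\section{Preliminaries}

By O'Neill's theorem \cite{ON}, the quotient of a manifold with $\sec\ge0$ by a free, proper, isometric action has $\sec\ge0$. In the quotient metric, the length of a tangent vector is the least length of its preimages.

\smallskip

By Dold and Whitney \cite{DW}, a principal $\SO(4)$ bundle over $\CP^2$ is determined by $w_2$, $p_1$ and $e$, and a principal $\SO(3)$ bundle by $w_2$ and $p_1$. Since $p_1\equiv w_2^2 \bmod 2$, the class $w_2$ can be dropped from both lists. We have $\SO(4)/\{\pm1\}=\SO(3)\times\SO(3)$. So if $F$ is a principal $\SO(4)$ bundle, then $F/\{\pm1\}$ is the fiber product of two $\SO(3)$ bundles. Their Pontryagin classes are
\begin{equation}\label{pm}
p_1(F)\pm2e(F).
\end{equation}
On a maximal torus this is the identity $(u\pm v)^2=(u^2+v^2)\pm2uv$.

\smallskip

Complex rank 2 bundles $\xi$ over $\CP^2$ correspond bijectively to pairs $(c_1,c_2)\in\Z^2$. The underlying real bundle has $p_1=c_1^2-2c_2$ and $e=c_2$. The $\Sph^2$ bundle $\PP(\xi)$ has $p_1=c_1^2-4c_2$ and $w_2\equiv c_1$. We omit pullbacks from the notation. Over $\PP(\xi)$ we have $\xi=\gamma\oplus\gamma^\perp$, where $\gamma$ is the tautological line bundle, and the Leray--Hirsch theorem gives
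\begin{equation}\label{ring}
H^*(\PP(\xi))=\Z[x,y]/(x^3,\ y^2+c_1xy+c_2x^2),\qquad y=-c_1(\gamma).
\end{equation}

Principal circle bundles are classified by their Euler class. Over a closed simply connected base $N$, the total space is simply connected if and only if $e$ is primitive, since its fundamental group is the cokernel of $e\colon\pi_2(N)\to\Z$. If $P\to N$ is a principal $\T^2$ bundle, each character $\chi$ of $\T^2$ defines a circle bundle over $N$, whose Euler class is additive in $\chi$. For $\chi\ne1$ its total space is $P/\ker\chi$.

\section{Topology of the four families}

We begin with part (a).

\begin{prop}
Let $M$ belong to one of the four families, with $r\ne0$. Then $M$ has cohomology type $E_r$ or $\bar E_r$. The second case occurs exactly for $\bar S_{a,b}$, and for $\bar M^t_{a,b}$ with $b$ odd.
\end{prop}
\begin{proof}
In each case $M$ is simply connected, and is an $\Sph^3$ or $\Sph^1$ bundle over a manifold $B$ without odd cohomology. By the Gysin sequence, $H^{\rm even}(M)=H^*(B)/(e)$. For the $\Sph^3$ bundles this is $\Z[x]/(x^3,rx^2)$. For the circle bundles write $e=\alpha x+\beta y$. As $\alpha$ and $\beta$ are coprime, $\Z[x,y]/(e)=\Z[u]$ with $x=-\beta u$ and $y=\alpha u$. So \eqref{ring} gives
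\[
H^{\rm even}(M)=\Z[u]/\big(\beta^3u^3,\ (\alpha^2-c_1\alpha\beta+c_2\beta^2)u^2\big),
\]
and the coefficient of $u^2$ is $\pm r$. Thus $H^2(M)$ and $H^4(M)$ are as required. The groups $H^3(M)$ and $H^4(M)$ are the kernel and cokernel of a map between free abelian groups of equal rank. Since $H^4(M)$ is finite, $H^3(M)=0$. Poincar\'e duality gives the remaining groups.

Stably, $TM$ is the pullback of $T\CP^2\oplus V$, where $V$ is the vector bundle of the $\Sph^3$ or $\Sph^2$ bundle over $\CP^2$. Hence $w_2(TM)\equiv x+w_2(V)$. This vanishes for $S_{a,b}$ and $M^t_{a,b}$. It is the reduction of the generator $x$ for $\bar S_{a,b}$, and of $x=-bu$ for $\bar M^t_{a,b}$.
\end{proof}

\medskip
\begin{center}{\it Circle bundles which are sphere bundles.}\end{center}
\medskip

Let $\eta$ be the line bundle over $\CP^2$ with $c_1(\eta)=x$. The next statement is part (c).

\begin{prop}
$M^t_{a,1-a}\cong S_{-t,a(a-1)}$ and $\bar M^t_{a,1}\cong\bar S_{t,a^2}$.
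\end{prop}
\begin{proof}
Both circle bundles have Euler class $ax+y$ over $\PP(\xi)$, where $\xi=\xi_t$ or $\bar\xi_t$. Put $\zeta=\xi\otimes\eta^{-a}$. Then $\PP(\zeta)=\PP(\xi)$, with tautological bundle $\gamma\otimes\eta^{-a}$ of Euler class $-(ax+y)$. A unit vector of $\zeta$ is the same thing as a line in $\zeta$ together with a unit vector on it. The sign of the Euler class does not affect the total space, so our manifold is the unit sphere bundle of $\zeta$.

In terms of the Chern classes $c_1,c_2$ of $\xi$, those of $\zeta$ are $c_1-2a$ and $c_2+k$, where $k=a(a-c_1)$. With the orientation opposite to the complex one, $\zeta$ therefore has
\[
p_1=-2c_2+2k+c_1^2,\qquad e=-c_2-k.
\]
For $(c_1,c_2)=(1,t)$ these are the classes of $S_{-t,a(a-1)}$, and for $(0,-t)$ those of $\bar S_{t,a^2}$.
\end{proof}

\medskip
\begin{center}{\it The values $t=\pm1$ and $t=0$.}\end{center}
\medskip

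For part (d) we use that the left and right representations defining a biquotient have isomorphic associated bundles. This principle underlies the computations of Eschenburg \cite{E2} and Singhof \cite{Si}.

\begin{prop}
The bundle $M^t_{a,b}\to N_t$ is $W_{a,b}\to\SU(3)/\T^2$ if $t=1$, and $F_{a,b}\to\SU(3)/\!/\T^2$ if $t=-1$.
\end{prop}
\begin{proof}
Let $t=\pm1$. For $B\in\U(2)$ with determinant $d$, set
\[
\sigma(B)=\diag(B,d^{-t}),\qquad\tau(B)=\diag(1,1,d^{1-t}),
\]
and let $\U(2)$ act on $P=\SU(3)$ by $A\cdot B=\sigma(B)^{-1}A\,\tau(B)$. The subgroup $\SU(2)$ acts freely, and the last row of $A$ identifies $P/\SU(2)$ with $\Sph^5$. There $B$ acts by
\[
(v_1,v_2,v_3)\mapsto(d^tv_1,d^tv_2,dv_3).
\]
This is the Hopf action, after conjugating $v_1$ and $v_2$ if $t=-1$. So $P$ is a principal $\U(2)$ bundle over $\CP^2$, and $\xi=P\times_{\U(2)}\C^2$ has $\det\xi=\eta$, that is, $c_1=1$.

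The map $[A,v]\mapsto[A,Av]$ is a well defined isomorphism $P\times_\tau\C^3\to P\times_\sigma\C^3$. Thus
\[
\C^2\oplus\eta^{1-t}\cong\xi\oplus\eta^{-t}.
\]
Comparing second Chern classes gives $0=c_2-t$. Hence $\xi=\xi_t$ and $N_t=P/\T^2$.

The characters $z$ and $w$ of $\T^2=\{\diag(z,w)\}$ define the line bundles $\gamma$ and $\gamma^\perp$, with Euler classes $-y$ and $x+y$. So $z^{-b}w^a$ gives the Euler class $ax+(a+b)y$. Its kernel is the circle $\{\diag(z^a,z^b)\}$, and $M^t_{a,b}$ is the quotient of $P$ by this circle. For $t=-1$, the quotients by the circle and by $\T^2$ are $F_{a,b}$ and $\SU(3)/\!/\T^2$ by definition. For $t=1$, the map $A\mapsto A^{-1}$ takes them to $W_{a,b}$ and $\SU(3)/\T^2$.
\end{proof}

As $(a,b)$ runs over the coprime pairs, both $ax+(a+b)y$ and $ax+by$ run over all primitive classes. So part (e) reduces to the following.

\begin{prop}
$N_0\cong\CP^3\#\overline{\CP^3}$ and $\bar N_0\cong\CP^2\times\CP^1$.
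\end{prop}
\begin{proof}
The bundle $\bar\xi_0$ is trivial, and $\xi_0=\eta\oplus\C$. Thus $N_0$ is the double of the disk bundle of $\eta$, and this disk bundle is the complement of an open ball in $\CP^3$.
\end{proof}

\section{Geometry of the four families}

In this section we glue principal bundles over $\CP^2$ from two non-negatively curved halves, identify them, and deduce part (b).

\medskip
\begin{center}{\it Metrics on disk bundles.}\end{center}
\medskip

Let $D\subset\C$ be the closed unit disk. The following lemma is due to Grove and Ziller \cite{GZ1}, who prove it for every compact Lie group. The idea of stretching a metric so that a quotient shrinks it back comes from \cite{Ch,GZ1}. What we add is the passage through a maximal torus.

\begin{lem}\label{disk}
Let $G$ be a product of copies of $\SO(3)$ and $\SO(2)$, with a bi-invariant product metric $g_0$. Let $K\subset G$ be a closed one dimensional subgroup which acts orthogonally on $D$ and transitively on $\partial D$, with isotropy group $H$ at $1$. Then $G\times_KD$ has a $G$ invariant metric with $\sec\ge0$ which near the boundary, in the coordinates $(gH,s)\mapsto[g,s]$, is the product of $(G,g_0)/H$ with an interval.
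\end{lem}
\begin{proof}
Choose a maximal torus $T$ whose Lie algebra $\ft$ contains the Lie algebra $\fk$ of $K$. It is a product of circles, one in each factor of $G$. For $\lambda>1$, let $g_\ft$ be the left invariant metric obtained from $g_0$ by multiplying by $\lambda$ on $\ft$ and making no change on $\ft^\perp$. Define $g_\fk$ in the same way. Then $g_\ft$ is right $T$ invariant and $g_\fk$ is right $K$ invariant.

The metric $g_\ft$ is still a product metric. Since $g_0$ has positive curvature on each $\SO(3)$ factor, so does $g_\ft$ if $\lambda$ is close to $1$. Fix such a $\lambda>1$, so that $g_\ft$ has $\sec\ge0$, and define $\mu>0$ by $1/\lambda+1/\mu=1$. In any Euclidean space,
\begin{equation}\label{min}
\min_{v+w=u}\big(\lambda|v|^2+\mu|w|^2\big)=|u|^2,
\end{equation}
the minimum being attained at $v=u/\lambda$, $w=u/\mu$. We apply this twice.

First, let $\fa=\ft\cap\fk^\perp$, with the flat metric $\mu g_0$. The map $(G,g_\ft)\times\fa\to G$, $(g,w)\mapsto g\exp w$, is the quotient by a free, proper, isometric action of the vector group $\fa$, which commutes with left translations. Its differential at $(1,0)$ is $(v,w)\mapsto v+w$. By \eqref{min} the stretching is undone on $\fa$, and the quotient metric is $g_\fk$. So $g_\fk$ has $\sec\ge0$.

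Second, $H$ is finite, so $\mu g_0|_\fk$ defines a metric on the circle $\partial D=K/H$. Give $D$ the $\mathrm{O}(2)$ invariant metric of a cylinder over this circle, closed at one end by a convex cap. Then $(G,g_\fk)\times_KD$ has $\sec\ge0$ and is a product near the boundary. On the boundary the quotient map is $G\times K/H\to G/H$, $(g,kH)\mapsto gkH$, again with differential $(v,w)\mapsto v+w$. By \eqref{min} the stretching is now undone on $\fk$ as well, and the boundary is $(G,g_0)/H$.
\end{proof}

\medskip
\begin{center}{\it Principal bundles over $\CP^2$.}\end{center}
\medskip

We recall the construction in \cite{GZ2}. Let $\SO(3)\subset\SU(3)$ act on $\CP^2$. Each point is represented by a unit vector $z$ with $\sum z_j^2\ge0$. Then $\operatorname{Re}z\perp\operatorname{Im}z$ and $|\operatorname{Re}z|\ge|\operatorname{Im}z|$. So every orbit meets the geodesic
\[
[\cos s:i\sin s:0],\qquad 0\le s\le\pi/4,
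\]
and it does so only once, since $|\sum z_j^2|=\cos2s$ is invariant. The geodesic is normal to the orbits and runs from $\RP^2$ to the conic $C=\{\sum z_j^2=0\}$. Write $R_j(\theta)$ for the rotation about the $j$-th axis, and put $h=R_3(\pi)$. The isotropy groups for $s=0$, for $0<s<\pi/4$, and for $s=\pi/4$ are
\[
K_-=\{R_1(\theta)\}\cdot H,\qquad H=\{1,h\},\qquad K_+=\{R_3(\theta)\}=\SO(2).
\]
By the slice theorem \cite{Br}, $\CP^2$ is the union of the disk bundles $X_\pm=\SO(3)\times_{K_\pm}D$, glued by the identity of their common boundary $\SO(3)/H$.

Let $L$ be a product of copies of $\SO(3)$ and $\SO(2)$, and let $\rho_\pm\colon K_\pm\to L$ be homomorphisms which agree on $H$. Embed $K_\pm$ in $G=\SO(3)\times L$ as the graph of $\rho_\pm$, and set
\[
P(\rho)=(G\times_{K_-}D)\cup_{G/H}(G\times_{K_+}D).
\]
This is a principal $L$ bundle over $\CP^2$. Over $X_\pm$ it is associated, via $\rho_\pm$, to the principal $K_\pm$ bundle $\SO(3)\times D\to X_\pm$. Apply Lemma \ref{disk} to both halves with the same $g_0$. The two metrics fit together smoothly, and hence
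\begin{equation}\label{metric}
P(\rho)\ \text{ has an $L$ invariant metric with }\sec\ge0.
\end{equation}
The fiber product of $P(\rho)$ and $P(\rho')$ is again of this form, with homomorphisms $(\rho_\pm,\rho'_\pm)$ into $L\times L'$.

For an odd integer $m$ and any integer $n$, let $Q_{m,n}$ be the $\SO(3)$ bundle defined by
\[
\rho_+(R_3(\theta))=R_3(m\theta),\qquad\rho_-(R_1(\theta))=R_1(n\theta),\qquad\rho_-(h)=h.
\]
Here $\rho_-$ is a homomorphism because $hR_1(\theta)h=R_1(-\theta)$, and $\rho_+(h)=h$ because $m$ is odd. For $(m,n)=(1,0)$ both homomorphisms take values in $\SO(2)$. They then define a circle bundle $Z$, which is a reduction of $Q_{1,0}$. Grove and Ziller identified the bundles $Q_{m,n}$ in \cite{GZ2}. The following direct argument replaces their computation.

\begin{prop}\label{pont}
$e(Z)=\pm x$ and $p_1(Q_{m,n})=m^2-n^2$.
\end{prop}
\begin{proof}
Over the conic $C$, the bundle $Z$ is $\SO(3)\to\SO(3)/\SO(2)$. This is the unit tangent bundle of $\Sph^2$, with Euler number $\pm2$. Since $C$ has degree $2$, we get $e(Z)=\pm x$, and hence $p_1(Q_{1,0})=e(Z)^2=1$. The bundle $Q_{1,1}$ is trivial, because $[(g,\ell),w]\mapsto\ell g^{-1}$ is a well defined $L$ equivariant map from it to $L=\SO(3)$.

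Over a collar $\SO(3)/H\times I$ of the boundary, the $K_\pm$ bundle $\SO(3)\times D\to X_\pm$ reduces to the $H$ bundle $\SO(3)\times I$. As $H$ is finite, this reduction defines a flat connection. Fix a connection on each of the two $K_\pm$ bundles which equals this flat one near the boundary, and let $\Omega_\pm$ be its curvature. For all $m,n$, the induced connections on the two halves of $Q_{m,n}$ fit together, since near the common boundary both come from the same $H$ bundle. The differentials of $\rho_+$ and $\rho_-$ are $m$ and $n$ times the inclusions into $\mathfrak{so}(3)$. So the curvature is $m\Omega_+$ over $X_+$ and $n\Omega_-$ over $X_-$, and the Chern--Weil formula reads
\[
p_1(Q_{m,n})=\kappa_+m^2+\kappa_-n^2,\qquad
\kappa_\pm=-\frac1{8\pi^2}\int_{X_\pm}\tr(\Omega_\pm\wedge\Omega_\pm).
\]
The numbers $\kappa_\pm$ do not depend on $m$ and $n$. The bundle $Q_{1,0}$ shows that $\kappa_+=1$, and $Q_{1,1}$ then shows that $\kappa_-=-1$.
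\end{proof}

\begin{rem*}
Chern--Weil theory has been applied before to equivariant bundles over cohomogeneity one spaces, over $\Sph^4$ in \cite{SS} and over orbifolds in \cite{GKS}. Here we need neither an explicit connection nor the direct evaluation of an integral.
\end{rem*}

\begin{cor}\label{product}
Let $Q$ and $Q'$ be principal $\SO(3)$ bundles over $\CP^2$, each with $p_1\equiv1\bmod4$ or $p_1\equiv0\bmod8$. Then the fiber products $Q\times_{\CP^2}Q'$ and $Q\times_{\CP^2}Z$ have metrics with $\sec\ge0$ which are invariant under their structure groups.
\end{cor}
\begin{proof}
We have $4k+1=(2k+1)^2-(2k)^2$ and $8k=(2k+1)^2-(2k-1)^2$. Since $p_1$ determines the bundle, Proposition \ref{pont} shows that $Q$ and $Q'$ are among the $Q_{m,n}$. Now apply \eqref{metric} to the fiber products.
\end{proof}

\medskip
\begin{center}{\it Metrics on the 7-manifolds.}\end{center}
\medskip

The next proposition is part (b), and completes the proof of the Theorem.

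\begin{prop}
Each of $S_{a,b}$, $M^t_{a,b}$ and $\bar M^{2t}_{a,b}$ has a metric with $\sec\ge0$.
\end{prop}
\begin{proof}
Let $F$ be the principal $\SO(4)$ bundle of $S_{a,b}$. By \eqref{pm}, $F/\{\pm1\}$ is the fiber product of the $\SO(3)$ bundles with $p_1=4a+1$ and $p_1=4b+1$. The metric of Corollary \ref{product} lifts to an $\SO(4)$ invariant metric on $F$, and so $S_{a,b}=F/\SO(3)$ has $\sec\ge0$.

Now let $M\to N$ be $M^t_{a,b}\to N_t$ or $\bar M^{2t}_{a,b}\to\bar N_{2t}$, with Euler class $e$. Then $N=Q/\SO(2)$ for an $\SO(3)$ bundle $Q$ with $p_1=1-4t$ or $p_1=8t$. By Corollary \ref{product}, the principal $\T^2$ bundle
\[
P=Q\times_{\CP^2}Z\to N
\]
has an invariant metric with $\sec\ge0$. The two coordinate characters of $\T^2$ define the circle bundle $Q\to N$ and the pullback of $Z$. The first restricts to the unit tangent bundle on each fiber $\Sph^2$ of $N$, so its Euler class is $\pm2y+jx$ for some $j\in\Z$. The second has Euler class $\pm x$. Hence $2e$ is an integral combination of these two classes, and so it is the Euler class given by some character $\chi\ne1$. But $2e$ is also the Euler class of $M/\{\pm1\}\to N$. Therefore $M/\{\pm1\}\cong P/\ker\chi$ has $\sec\ge0$, and so does its double cover $M$.
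\end{proof}

\begin{rem*}
The first paragraph of the proof applies equally to $\bar S_{a,b}$ with $a$ and $b$ even, where the two Pontryagin classes are $4a$ and $4b$. This case is also known from \cite{GZ2}.
\end{rem*}

\end{document}
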